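\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prop}{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Crit}{\operatorname{Crit}}

\title[Parametric Lyapunov exponents by integration by parts]
{Parametric Lyapunov exponents\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Th\'elin, Gauthier and Vigny proved a sharp lower bound for the Lyapunov
exponent of a marked point in an algebraic family of rational maps, at almost
every parameter for the trace of the bifurcation current. We give a short
proof, based on one explicit test function and the Borel--Cantelli lemma. It
treats parameter spaces of all dimensions at once and applies to every
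holomorphic family.
\end{abstract}

\maketitle

\section{Introduction}

Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of rational maps
of degree $d\ge2$, parametrized by a connected complex manifold $\Lambda$ of
dimension $k\ge1$. Let $a:\Lambda\to\PP^1$ be holomorphic, and put
$a_n(\lambda)=f_\lambda^n(a(\lambda))$. The \emph{bifurcation current} of the
pair $(f,a)$ is
\[
 T_{f,a}=\lim_{n\to\infty}d^{-n}a_n^*\omega_{\PP^1},
\]
where $\omega_{\PP^1}$ is the Fubini--Study form. Equivalently, it is the
projection to $\Lambda$ of the intersection of the fibered Green current with
the graph of $a$; see \cite{DeM,DF}. Let
$\mu=T_{f,a}\wedge\omega_\Lambda^{k-1}$ be its trace measure for a Hermitian
metric $\omega_\Lambda$. For $\lambda$ in the support of $\mu$, set
\[
 \delta(\lambda)=\limsup_{r\to0}\frac{\log\mu(B(\lambda,r))}{\log r}-(2k-2).
\]
When $k=1$, this is the upper local dimension of $\mu$, and its $\mu$-essential
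supremum on a set $U$ is the upper packing dimension $D_U^*$ of $\mu$ in $U$.
We write $g^\#(z)=|g'(z)|(1+|z|^2)/(1+|g(z)|^2)$ for the spherical derivative,
and consider the hypothesis
\begin{equation}\tag{H}\label{H}
 \text{there is }\lambda_0\in\Lambda\text{ such that }
 a_n(\lambda_0)\notin\Crit(f_{\lambda_0})\text{ for all }n\ge0 .
\end{equation}

\subsection*{Known results}
For $f_\lambda(z)=z^d+\lambda$ and $a(\lambda)=\lambda$, Graczyk and
\'Swi\k{a}tek \cite{GS} proved that
$\frac1n\log|(f_\lambda^n)'(\lambda)|\to\log d$ for $\mu$-almost every
$\lambda$. The best result for general families is the Main Theorem of
De Th\'elin, Gauthier and Vigny \cite{DGV}, who also show that it is sharp.

\begin{thmA}[De Th\'elin--Gauthier--Vigny]
Let $f$ be an algebraic family over a smooth quasi-projective variety
$\Lambda$, and let $a$ be a rational function on $\Lambda$ satisfying
\eqref{H}.
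\begin{enumerate}
\item If $k=1$ and $U\subset\Lambda$, then for $\mu$-almost every
$\lambda\in U$,
\[
 \liminf_{n\to\infty}\frac1n\log(f_\lambda^n)^\#(a(\lambda))
 \ge\frac{\log d}{D_U^*}\ge\frac{\log d}2 .
\]
\item For any $k\ge1$, this lower limit is at least $\frac12\log d$ for
$\mu$-almost every $\lambda\in\Lambda$.
\end{enumerate}
\end{thmA}

Theorem A is an ingredient in Ji and Xie's proof of the dynamical Andr\'e--Oort
conjecture for curves \cite{JX}. The only proof of it that I know is the
original one. That proof builds disks in the graph of $a_n$ from the
Riemann--Hurwitz formula. It shows that these disks carry most of the measure,
using Dujardin's intersection technique for laminar currents and the H\"older
continuity of the Green function. It then applies Koebe's theorem, passes from
the parameter derivative to the dynamical one by a three-stage bootstrap, and
treats $k>1$ by slicing.

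\subsection*{What is new}
We give a proof that uses none of these tools. It also yields more: the family
need not be algebraic, and the bound in terms of dimension holds pointwise and
for every $k$. Let $p_n(\lambda)$ be the norm of the differential of $a_n$ at
$\lambda$, where $\PP^1$ has the metric $|dz|/(1+|z|^2)$.

\begin{thmB}
For any holomorphic pair $(f,a)$ as above and $\mu$-almost every $\lambda$, we
have $0<\delta(\lambda)\le2$ and
\begin{equation}\label{eq:par}
 \liminf_{n\to\infty}\frac1n\log p_n(\lambda)\ge\frac{\log d}{\delta(\lambda)} .
\end{equation}
If \eqref{H} holds, then for $\mu$-almost every $\lambda$ we also have
\begin{equation}\label{eq:dyn}
 \liminf_{n\to\infty}\frac1n\log(f_\lambda^n)^\#(a(\lambda))
 \ge\frac{\log d}{\delta(\lambda)}\ge\frac{\log d}{2} .
\end{equation}
\end{thmB}

Theorem A follows, since for $k=1$ we have $\delta(\lambda)\le D_U^*\le2$ for
almost every $\lambda\in U$. (If $k\ge2$ and the rational function $a$ has
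indeterminacy points, remove them from $\Lambda$. They form an analytic set of
codimension at least two. Such a set does not disconnect $\Lambda$, and a
positive closed $(1,1)$-current has no mass on it \cite[Chapter III]{Dem}.)

The idea is as follows. Locally, $\mu$ is the limit of the densities
$2d^{-N}p_N^2$, which plainly give little mass to the set where $p_N$ is small.
On a test function $\varphi$, the error in this approximation is
$O(d^{-N}\|\Delta\varphi\|_{L^1})$. We observe that the set where $p_n$ is small
has an explicit cut-off function $\varphi$ with
$\|\Delta\varphi\|_{L^1}=O(d^n)$. It then suffices to take $N$ slightly larger
than $n$.

Measuring a test function by the mass of its Laplacian is the principle behind
the d.s.h.\ functions of Dinh and Sibony \cite{DS}; see \cite{DT} for a use in
parameter space. Comparing the two derivatives through the chain rule is also
classical; see \cite[Lemma 4.4]{AGMV} and \cite[Section 4]{JX}. We use no
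result from these papers.

\section{The local setting}

Write $B_R$ for the ball of radius $R$ about $0$ in $\C^k$. Near any point of
$\Lambda$ we can choose coordinates such that, on a neighbourhood of
$\overline B_3$, the maps $f_\lambda$ lift to a holomorphic family of
nondegenerate homogeneous maps $F_\lambda:\C^2\to\C^2$ of degree $d$, and $a$
lifts to a holomorphic map $A$ with values in $\C^2\setminus\{0\}$. Countably
many of the corresponding balls $B_1$ cover $\Lambda$, so we work in one such
chart. Below, $\Delta=4\sum_j\partial_j\bar\partial_j$ is the Laplacian,
integrals with no measure indicated are Lebesgue integrals, and $C$ denotes
constants independent of $n$. Put
\[
 A_n=(P_n,Q_n)=F_\lambda^n(A(\lambda)),\qquad
 W_n=(P_n\partial_jQ_n-Q_n\partial_jP_n)_{1\le j\le k},\qquad
 G_n=d^{-n}\log\|A_n\| .
\]
By homogeneity and compactness, $\log\|F_\lambda(Z)\|-d\log\|Z\|$ is bounded
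for $\lambda\in\overline B_3$ and $Z\ne0$. Hence $|G_{n+1}-G_n|\le Cd^{-n}$, and
the smooth plurisubharmonic functions $G_n$ converge to a continuous function
$G$, with
\begin{equation}\label{eq:green}
 |G-G_n|\le Cd^{-n}\quad\text{on }\overline B_3 .
\end{equation}
Since $dd^cG_n=d^{-n}a_n^*\omega_{\PP^1}$, we have $T_{f,a}=dd^cG$. Replacing
$\omega_\Lambda$ by the Euclidean metric changes $\mu$, $p_n$ and distances by
bounded factors, which does not affect Theorem B. So we may take
\begin{equation}\label{eq:lap}
 \mu=\Delta G,\qquad p_n=\frac{\|W_n\|}{\|A_n\|^2},
 \qquad\text{and then}\qquad \Delta G_n=2d^{-n}p_n^2
\end{equation}
by direct differentiation.

Finally, differentiating $a_{n+1}(\lambda)=f_\lambda(a_n(\lambda))$ gives
\begin{equation}\label{eq:chain}
 \bigl|\,p_{n+1}(\lambda)-f_\lambda^\#(a_n(\lambda))\,p_n(\lambda)\bigr|\le M,
\end{equation}
where $M$ bounds both $\|\partial_\lambda f_\lambda(z)\|$ and $f_\lambda^\#(z)$
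on $\overline B_3\times\PP^1$. With $L=1+M$, it follows that on
$\overline B_3$
\begin{equation}\label{eq:growth}
 1+p_{n+m}\le L^m(1+p_n)\qquad(n,m\ge0).
\end{equation}
In particular $1+p_n\le CL^n$.

\section{The main estimate}

Let $E_r$ denote the open $r$-neighbourhood of a set $E\subset\C^k$, and let
$K=1+2\log_dL$.

\begin{prop}
Let $E\subset\overline B_1$ and $s>0$ satisfy $\vol(E_r)=O(r^{2-s})$ as
$r\to0$. Then for $\mu$-almost every $\lambda\in E$,
\[
 p_n(\lambda)\ge n^{-K}d^{n/s}\quad\text{for all large }n .
\]
\end{prop}

The choice $E=\overline B_1$, $s=2$ already gives the exponent $\frac12\log d$.

\begin{proof}
We may assume that $E$ is closed, since taking the closure does not change
$E_r$. Put
\[
 r=d^{-n/s},\qquad m=\lceil2\log_dn\rceil,\qquad t=L^{-m}/r .
\]
For $n$ large we have $t\ge n^{-K}d^{n/s}\ge1$ and $E_r\subset B_2$, and the
hypothesis reads
\begin{equation}\label{eq:vol}
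 r^{-2}\vol(E_r)\le Cd^n .
\end{equation}
As $d^{-m}\le n^{-2}$, by the Borel--Cantelli lemma it suffices to show that
\begin{equation}\label{eq:goal}
 \mu\bigl(E\cap\{p_n\le t\}\bigr)\le Cd^{-m}.
\end{equation}

\smallskip\noindent\emph{The test function.}
Mollify the indicator function of $E_{r/2}$ at scale $r/4$. This gives a smooth
function $0\le\psi\le1$ with compact support in $E_r$, equal to $1$ on $E$, and
with $|\Delta\psi|\le Cr^{-2}$. Define
\[
 u=\log\bigl(1+p_n^2/t^2\bigr),\qquad w=\max(\psi-u,0),\qquad \varphi=w^3 .
\]
Since $u$ is smooth and nonnegative, $\varphi$ is of class $C^2$ and has compact
support in $E_r$, and $0\le w\le1$. Moreover:
\begin{itemize}
\item[(a)] On $E\cap\{p_n\le t\}$ we have $\varphi\ge(1-\log2)^3>0$.
\item[(b)] Where $\varphi>0$ we have $u<1$, hence $p_n\le2t$, hence
$p_{n+m}\le3tL^m=3/r$ by \eqref{eq:growth}.
\end{itemize}

\smallskip\noindent\emph{Its Laplacian.}
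By \eqref{eq:lap},
\[
 u=v-4d^nG_n,\qquad\text{where}\quad
 v=\log\bigl(\|A_n\|^4+t^{-2}\|W_n\|^2\bigr).
\]
The function $v$ is subharmonic, being the logarithm of a sum of squared moduli
of holomorphic functions. As $G_n$ is subharmonic too, $\Delta u\le\Delta v$.
Since $t\ge1$, we have $0\le u\le2\log(1+p_n)\le Cn$, and so $|v|\le Cd^n$ on
$B_3$ by \eqref{eq:green}. Fix a smooth function $\eta\ge0$, independent of $n$,
with compact support in $B_3$ and equal to $1$ on $B_2$. Then
\[
 \int_{B_2}\Delta v\le\int\eta\,\Delta v=\int v\,\Delta\eta\le Cd^n .
\]
Also $\int|\Delta\psi|\le Cd^n$ by \eqref{eq:vol}. Now
\[
 \Delta\varphi=3w^2\Delta(\psi-u)+6w\,|\nabla(\psi-u)|^2
 \ge-3\bigl(|\Delta\psi|+\Delta v\bigr).
\]
Because $\int\Delta\varphi=0$, the integral of $|\Delta\varphi|$ is twice that
of the negative part of $\Delta\varphi$. Therefore
\begin{equation}\label{eq:mass}
 \int|\Delta\varphi|\le6\int_{B_2}\bigl(|\Delta\psi|+\Delta v\bigr)\le Cd^n .
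\end{equation}

\smallskip\noindent\emph{Integration by parts.}
Write $G=G_{n+m}+(G-G_{n+m})$. By \eqref{eq:lap}, and then by (b) and
\eqref{eq:green},
\begin{align*}
 \int\varphi\,d\mu
 &=2d^{-n-m}\int\varphi\,p_{n+m}^2+\int(G-G_{n+m})\,\Delta\varphi\\
 &\le Cd^{-n-m}\Bigl(r^{-2}\vol(E_r)+\int|\Delta\varphi|\Bigr).
\end{align*}
By \eqref{eq:vol} and \eqref{eq:mass}, this is at most $Cd^{-m}$. Together with
(a), this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem B}

\noindent\emph{Step 1: the parameter derivative.}
For a rational number $s>0$ and an integer $j\ge1$, let
\[
 E=E(s,j)=\bigl\{\lambda\in B_1:\ \mu(B(\lambda,r))\ge r^{2k-2+s}
 \text{ for all }0<r<1/j\bigr\}.
\]
For $r<1/j$, a maximal family of disjoint balls of radius $r$ centred in $E$
has at most $\mu(B_2)\,r^{-(2k-2+s)}$ members. The concentric balls of radius
$3r$ cover $E_r$. Thus $\vol(E_r)=O(r^{2-s})$, and the Proposition applies to
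each of these countably many sets. Every $\lambda\in B_1$ with
$\delta(\lambda)<s$ lies in some $E(s,j)$. So for almost every
$\lambda\in B_1$ and every rational $s>\max(\delta(\lambda),0)$,
\[
 \frac{\log d}{s}\le\liminf_{n\to\infty}\frac1n\log p_n(\lambda)\le\log L .
\]
This forces $\delta(\lambda)>0$, and letting $s$ decrease to $\delta(\lambda)$
gives \eqref{eq:par}.

The bound $\delta(\lambda)\le2$ is the standard fact that a measure on
$\mathbb R^{2k}$ has upper local dimension at most $2k$ almost everywhere.
(The dyadic cubes of side $2^{-j}$ that meet $B_1$ and have measure less than
$j^{-2}2^{-2kj}$ have total measure $O(j^{-2})$. So almost every point lies in
only finitely many of them.)

\medskip\noindent\emph{Step 2: almost every orbit avoids the critical points.}
Assume \eqref{H}. Since $\Lambda$ is connected, each analytic set
$Z_n=\{\lambda\in\Lambda:a_n(\lambda)\in\Crit(f_\lambda)\}$ has positive
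codimension. It is classical that $\mu(Z_n)=0$, because $G$ is bounded. This
also follows from the Proposition. Indeed, $Z_n\cap B_1$ is a countable union
of compact subsets $E$ of submanifolds of real codimension at least two, and
these satisfy $\vol(E_r)=O(r^2)$. So the Proposition applies to $E$ with any
$s>0$. If $d^{1/s}>L$, its conclusion fails at every point by
\eqref{eq:growth}. Hence $\mu(E)=0$.

\medskip\noindent\emph{Step 3: the dynamical derivative.}
Fix $\lambda\in B_1\setminus\bigcup_nZ_n$ at which the conclusions of Step 1
hold. Then the numbers $q_n=(f_\lambda^n)^\#(a(\lambda))$ are all positive, and
$p_n=p_n(\lambda)$ grows exponentially. For large $n$, \eqref{eq:chain} gives
\[
 \frac{q_{n+1}/p_{n+1}}{q_n/p_n}
 =\frac{f_\lambda^\#(a_n(\lambda))\,p_n}{p_{n+1}}=1+\varepsilon_n,
 \qquad|\varepsilon_n|\le\frac M{p_{n+1}} .
\]
Since $\sum|\varepsilon_n|<\infty$, the ratio $q_n/p_n$ converges to a limit in
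$(0,\infty)$. Thus \eqref{eq:par} implies \eqref{eq:dyn}. This proves
Theorem B, and with it Theorem A. \qed

\end{document}
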